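\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\disc}{\mathrm{disc}}

\begin{document}

\title[Rademacher chaos in rearrangement invariant spaces]{Random unconditional convergence of Rademacher chaos in all rearrangement invariant spaces and the growth of constants in discrepancy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 46B09; Secondary 05C15, 05C65, 46E30}
\keywords{Rademacher chaos, multiple Rademacher system, rearrangement invariant space, random unconditional convergence, weighted hypergraph, discrepancy.}

\begin{abstract}
Astashkin and Lykov proved that the multiple Rademacher system and the Rademacher chaos of order $d$ are systems of random unconditional convergence in $L_\infty$. We show that this holds in every rearrangement invariant space, with a constant independent of the space. Up to factors polynomial in $d$, the best such constant is $2^{d/2}$ for the multiple system, and for the chaos it is the constant in the $L_1$--$L_2$ Khintchine inequality for chaos. We deduce discrepancy estimates for weighted hypergraphs with a universal upper constant, and we find the exact exponential dependence on $d$ for $d$-partite hypergraphs and in the Erd\H{o}s--Spencer theorem.
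\end{abstract}
\maketitle

\section{Introduction}

Let $H=(V,E)$ be a hypergraph with $V=[n]:=\{1,\dots,n\}$, whose edges $A\in E$ are nonempty and carry real weights $W=(w_A)$. Its discrepancy is
$$
\disc(H(W))=\min_{\theta_A=\pm1}\ \max_{V'\subset V}\Big|\sum_{A\in E,\,A\subset V'}\theta_Aw_A\Big|.
$$
We omit $W$ when all weights equal $1$. For the complete $d$-homogeneous hypergraph $H_{n,d}$, Erd\H{o}s and Spencer \cite{ES} showed that $\disc(H_{n,d})$ is of order $n^{(d+1)/2}$ when $d$ is fixed. Astashkin and Lykov \cite{AL} extended this to all weighted $d$-homogeneous hypergraphs:
\begin{equation}\label{ALdisc}
c_d\sum_{v\in V}\sigma_v\le\disc(H(W))\le C_d\sum_{v\in V}\sigma_v,
\qquad \sigma_v:=\Big(\sum_{A\ni v}w_A^2\Big)^{1/2}.
\end{equation}

Behind \eqref{ALdisc} lies their main theorem. Let $r_v$ be the Rademacher functions on $[0,1]$ and $r_A:=\prod_{v\in A}r_v$. The theorem says that the Rademacher chaos $\{r_A\}_{|A|=d}$, as well as the multiple Rademacher system of order $d$, has the property of random unconditional convergence (RUC) in $L_\infty$. The same property was known in rearrangement invariant (r.i.) spaces containing the Orlicz space $\mathrm{Exp}L^2$, see \cite{As00} and \cite[Proposition~2]{AL24}. These results leave out the spaces between the two, for instance $\mathrm{Exp}L^\alpha$ with $\alpha>2$. Moreover, the arguments of \cite{AL} give a RUC constant of order $2^{3d/2}$ for the multiple system and a superexponential one for the chaos.

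In this paper we treat all r.i. spaces and study the best constants. Put
$$
S_W:=\sum_{v\in V}\sigma_vr_v,
$$
and let $\kappa_m$ be the least constant such that $\|g\|_2\le\kappa_m\|g\|_1$ for every finite sum $g=\sum_{|B|=m}c_Br_B$. We prove that, if $|A|=d$ for all $A\in E$, then for \emph{every} r.i. space $X$
\begin{equation}\label{main}
\frac{\|S_W\|_X}{ed^2\kappa_{d-1}}\le\min_\theta\Big\|\sum_{A\in E}\theta_Aw_Ar_A\Big\|_X\le\E_\theta\Big\|\sum_{A\in E}\theta_Aw_Ar_A\Big\|_X\le40\,\|S_W\|_X
\end{equation}
(Theorems \ref{Tupper} and \ref{Tchaos}). Since $\|S_W\|_\infty=\sum_v\sigma_v$, the case $X=L_\infty$ contains the result of \cite{AL}. The upper bound needs no assumption on the sizes of the edges, and the lower bound extends to edges of size at most $d$. In fact, for most signs the chaos is comparable with $S_W$ in distribution (Corollary \ref{Cdist}).

The dependence on $d$ is optimal up to a polynomial factor. If $D_d^\otimes(X)$ and $D_d(X)$ denote the RUC constants of the multiple system and of the chaos, then
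\begin{gather}
\tfrac12\,2^{d/2}\le D_d^\otimes(L_\infty)\le\sup_XD_d^\otimes(X)\le30\,d\,2^{d/2},\label{const1}\\
\tfrac1{\sqrt2}\,\kappa_{d-1}\le D_d(L_\infty)\le\sup_XD_d(X)\le110\,d^2\kappa_{d-1}.\label{const2}
\end{gather}
For the discrepancy, we show that \eqref{ALdisc} holds with $C_d=40$ and $c_d=4^{-d}/(2d^2)$, and that for $d$-partite hypergraphs the best $c_d$ is $8^{-d/2}$ up to a factor $O(d)$. We also obtain
$$
\disc(H_{n,d})=d^{O(1)}\,2^{-d}\sqrt{n\binom nd}\qquad(n\ge300\,d^3).
$$
A uniformly random coloring of $H_{n,d}$ misses this value by a factor $2^d$, up to a power of $d$.

Several of our tools come from earlier work. For a set of characters, the RUC property in $L_\infty$ is known in harmonic analysis as stationarity. This notion is due to Pisier \cite{Pi}, who established it for finite products of Sidon sets (see \cite{Le}). The proof of our upper bound follows the block scheme of Salem and Zygmund \cite{SZ} and uses a form of an estimate of Montgomery-Smith \cite{MS}. In the lower bound, full decoupling is replaced by random restrictions and Bernstein's inequality, which are familiar tools for bounded polynomials on the discrete cube \cite{DFKO,FHKL,OZ}. For $X=L_\infty$, a lower bound of this type also follows from the estimate of $L_1$-influences in \cite{FHKL}. The constant $2^{(d-1)/2}$ in the related mixed Littlewood inequality was shown to be sharp by Pellegrino \cite{Pe}. The lower bound for $H_{n,d}$ rests on Ivanisvili's polynomial Bohnenblust--Hille inequality \cite{Iv}.

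The paper is organized as follows. Section \ref{prelim} contains notation and auxiliary inequalities. Sums with random signs are estimated in Section \ref{random}. Sections \ref{multiple} and \ref{chaos} establish the RUC property of the multiple system and of the chaos. Section \ref{discrepancy} is devoted to discrepancy.

Finally, we indicate what is not settled here. By \eqref{const2}, $D_d(L_\infty)^{1/d}$ and $\kappa_d^{1/d}$ have the same limit, but we do not determine it. It lies in $[\sqrt2,\sqrt e\,]$, and proving that it equals $\sqrt2$ would confirm an open conjecture of Pe{\l}czy\'nski (Remark \ref{Rbase}). Similarly, for general $d$-homogeneous hypergraphs we only locate the exponential rate of the best $1/c_d$ between $\sqrt8$ and $4$. We do not find the exact polynomial factors.

\section{Preliminaries and auxiliary results}\label{prelim}

All scalars are real and all sums are finite. We write $\|\cdot\|_p$ for the norm of $L_p[0,1]$, and $\E_\theta$ for the average over independent uniform signs $\theta_A$. A function of $r_1,\dots,r_n$ is identified with a function on $\{-1,1\}^n$ and with its multi-affine extension. Throughout,
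$$
f:=\sum_{A\in E}w_Ar_A,\qquad f_\theta:=\sum_{A\in E}\theta_Aw_Ar_A.
$$

\subsection{Inequalities of Khintchine type}
We use the inequalities of Szarek \cite{Sz} and Khintchine:
\begin{equation}\label{Kh}
\Big\|\sum c_jr_j\Big\|_1\ge\frac1{\sqrt2}\Big(\sum c_j^2\Big)^{1/2},\qquad
\Big\|\sum c_jr_j\Big\|_p\le\sqrt p\,\Big(\sum c_j^2\Big)^{1/2}\quad(p\ge2).
\end{equation}
It is known that $2^{m/2}\le\kappa_m\le e^{m/2}$. The lower bound is given by $\prod_{k=1}^m(r_{2k-1}+r_{2k})$, and the upper bound is \cite[Theorem~2]{IT}. For polynomials of degree at most $m$, not necessarily homogeneous, $\|g\|_2\le e^m\|g\|_1$ \cite[Theorem~9.22]{OD}. The base $e$ can be lowered to $2.408\ldots$, see \cite{IX}. For the terms of top degree we can do better.

\begin{lemma}\label{Ltop}
If $g=\sum_{|B|\le m}c_Br_B$, then $\big(\sum_{|B|=m}c_B^2\big)^{1/2}\le2^m\|g\|_1$.
\end{lemma}

\begin{proof}
Let $\varphi_1,\dots,\varphi_n$ be independent and uniform on $[0,2\pi]$. Put $Y_v(s)=\cos(s+\varphi_v)$ and $q(s)=g(Y(s))$. Then $q$ is a trigonometric polynomial of degree at most $m$, and its coefficient of $e^{ims}$ is
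$$
\lambda=2^{-m}\sum_{|B|=m}c_B\prod_{v\in B}e^{i\varphi_v},\qquad\text{so that}\quad\E|\lambda|^2=4^{-m}\sum_{|B|=m}c_B^2 .
$$
Jensen's formula gives $\log|\lambda|\le\frac1{2\pi}\int_0^{2\pi}\log|q(s)|\,ds$. The integral is invariant under shifts, so the convexity of the exponential yields
$$
|\lambda|^2\le\frac1{2\pi}\int_0^{2\pi}|q(s)\,q(s+\pi/2)|\,ds .
$$
For $y\in[-1,1]^n$ we have $|g(y)|\le2^{-n}\sum_{x\in\{-1,1\}^n}|g(x)|\prod_v(1+x_vy_v)$. Also
$$
\E\big(1+x_vY_v(s)\big)\big(1+x_v'Y_v(s+\pi/2)\big)=1
$$
for all $x_v,x_v'=\pm1$. Hence $\E|q(s)q(s+\pi/2)|\le\|g\|_1^2$ for every $s$, and the lemma follows.
\end{proof}

\subsection{Rademacher sums in rearrangement invariant spaces}
Let $x^*$ be the nonincreasing rearrangement of $|x|$, and $x^{**}(t)=t^{-1}\int_0^tx^*(s)\,ds$. A nonzero Banach space $X$ of measurable functions on $[0,1]$ is r.i. if $y\in X$ and $x^*\le y^*$ imply $x\in X$ and $\|x\|_X\le\|y\|_X$ \cite{KPS}. For each $t\in(0,1]$, the functional $x^{**}(t)$ is an r.i. norm.

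We only deal with dyadic step functions, for which the following facts hold in every r.i. space. First, $x^{**}\le y^{**}$ implies $\|x\|_X\le\|y\|_X$, since $x$ is then a convex combination of signed rearrangements of $y$. Second, changing the signs of some $r_v$ is an isometry, and so averaging over some $r_v$ is a contraction. In particular, $\|\sum c_vr_v\|_X$ is convex in $(c_v)$ and nondecreasing in each $|c_v|$.

The next lemma is a version of the lower estimate in \cite{MS}.

\begin{lemma}\label{LMS}
Let $S=\sum\sigma_vr_v$ with $\sigma_1\ge\sigma_2\ge\dots\ge0$, let $m\in\mathbb N$ and $0<t\le2^{1-m}$. Then
$$
S^{**}(t)\ge\frac1{\sqrt2}\max\Big\{\sum_{v\le m}\sigma_v,\ \Big(m\sum_{v\ge m}\sigma_v^2\Big)^{1/2}\Big\}.
$$
\end{lemma}

\begin{proof}
For $i\in[m]$ let $S_i=\sum_{j\ge0}\sigma_{i+jm}r_{i+jm}$ and $s_i=\operatorname{sgn}S_i$. The $S_i$ are independent and symmetric. The function
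$$
\psi=\frac12\Big(\prod_i(1+s_i)-\prod_i(1-s_i)\Big)
$$
satisfies $\|\psi\|_1\le1$ and $\|\psi\|_\infty\le2^{m-1}\le1/t$. Therefore, by \eqref{Kh},
$$
S^{**}(t)\ge\int_0^1S\psi=\sum_i\|S_i\|_1\ge\frac1{\sqrt2}\sum_i\|S_i\|_2 .
$$
It remains to note that $\|S_i\|_2\ge\sigma_i$ and $\|S_i\|_2^2\ge\sum_{j\ge1}\sigma_{jm}^2\ge m^{-1}\sum_{v\ge m}\sigma_v^2$.
\end{proof}

\begin{lemma}\label{LJ}
Let $J\subset[n]$, and let the functions $g_v$, $v\in J$, depend only on $r_u$, $u\notin J$. Then, for every r.i. space $X$,
$$
\Big\|\sum_{v\in J}r_vg_v\Big\|_X\ge\Big\|\sum_{v\in J}\|g_v\|_1\,r_v\Big\|_X .
$$
\end{lemma}

\begin{proof}
The sum on the left has the same distribution as $\sum_{v\in J}r_v|g_v|$. Average the latter over $r_u$, $u\notin J$.
\end{proof}

We shall often take $J$ at random, including each point of $[n]$ independently with probability $1/d$. If $v\in A$ and $|A|\le d$, then
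\begin{equation}\label{pi}
\pi_A:=\PP\big(A\cap J=\{v\}\big)=\frac1d\Big(1-\frac1d\Big)^{|A|-1}\ge\frac1{ed}.
\end{equation}
Put $\sigma_{v,J}:=\big(\sum_{A\cap J=\{v\}}w_A^2\big)^{1/2}$. We have $\sigma_v\sigma_{v,J}\ge\sigma_{v,J}^2$, so if all edges have at most $d$ vertices, then
\begin{equation}\label{sigmaJ}
\E_J\,\sigma_{v,J}\ge\frac{\sigma_v}{ed}.
\end{equation}

\subsection{RUC systems, the multiple Rademacher system and the chaos}
Following \cite{BKPS}, a basic sequence $\{x_k\}$ in a Banach space $X$ is a \emph{RUC system} if
$$
\E_\theta\Big\|\sum\theta_kc_kx_k\Big\|_X\le D\,\Big\|\sum c_kx_k\Big\|_X
$$
for some $D$ and all finite sums. The least such $D$ is its RUC constant.

The \emph{multiple Rademacher system} of order $d$ consists of the functions $r_{j_1}(t_1)\cdots r_{j_d}(t_d)$ on $[0,1]^d$. Call $H$ \emph{$d$-partite} if $V$ splits into sets $V_1,\dots,V_d$ such that every edge meets each $V_k$ in exactly one point. Sums over the multiple system have the same distributions as the sums $f$ with $d$-partite $H$, and we identify the two. Both this system and the chaos $\{r_A\}_{|A|=d}$, suitably ordered, are basic in every r.i. space \cite[Theorem~2]{AL16}.

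\section{Sums with random signs in rearrangement invariant spaces}\label{random}

\begin{theorem}\label{Tupper}
Let $H(W)$ be any weighted hypergraph. For $A\in E$, let $u_A$ be a function of $r_v$, $v\in A$, with $|u_A|\le1$. Then there is a function $\xi(\theta)\ge0$ with $\E_\theta\,\xi\le40$ such that
$$
\Big(\sum_{A\in E}\theta_Aw_Au_A\Big)^{**}(t)\le\xi(\theta)\,S_W^{**}(t),\qquad0<t\le1 .
$$
Consequently, $\|\sum\theta_Aw_Au_A\|_X\le\xi(\theta)\|S_W\|_X$ for all r.i. spaces $X$ at once.
\end{theorem}

\begin{proof}
Relabel the vertices so that $\sigma_1\ge\sigma_2\ge\cdots$, and set $\sigma_v=0$ for $v>n$. For $k\ge0$ put $p_k=2^{k+1}$ and
$$
g_k=\sum_{2^k\le\max A<2^{k+1}}\theta_Aw_Au_A,\qquad h_k=\sum_{\max A\ge2^k}\theta_Aw_Au_A .
$$
Since $\sum_{\max A=v}w_A^2\le\sigma_v^2$, Fubini's theorem and \eqref{Kh} give
$$
\E_\theta\|g_k\|_{p_k}^{p_k}\le\alpha_k^{p_k},\qquad\E_\theta\|h_k\|_{p_k}^{p_k}\le\beta_k^{p_k},
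$$
where
$$
\alpha_k=\sqrt2\cdot2^k\sigma_{2^k},\qquad\beta_k=\sqrt2\,\Big(2^k\sum_{v\ge2^k}\sigma_v^2\Big)^{1/2}.
$$
Let $\eta(\theta)\ge0$ be the least number such that $\|g_k\|_{p_k}\le\eta\alpha_k$ and $\|h_k\|_{p_k}\le\eta\beta_k$ for all $k$. By Markov's inequality, for $z\ge2$,
$$
\PP(\eta>z)\le2\sum_{k\ge0}z^{-p_k}\le\frac83\,z^{-2}.
$$
Hence $\E_\theta\,\eta\le10/3$.

Given $t\in(0,1]$, choose $m=2^k$ with $2^{1-2m}<t\le2^{1-m}$. Each $g_j$ depends on fewer than $p_j$ Rademacher functions, so $\|g_j\|_\infty\le2\|g_j\|_{p_j}$. By H\"older's inequality,
$$
h_k^{**}(t)\le t^{-1/p_k}\|h_k\|_{p_k}\le2\|h_k\|_{p_k}.
$$
By monotonicity, $\sum_{j<k}2^j\sigma_{2^j}\le2\sum_{v\le m}\sigma_v$. The whole sum is $h_0=\sum_{j<k}g_j+h_k$, and therefore
$$
h_0^{**}(t)\le2\eta\Big(\sum_{j<k}\alpha_j+\beta_k\Big)\le2\sqrt2\,\eta\Big(2\sum_{v\le m}\sigma_v+\Big(m\sum_{v\ge m}\sigma_v^2\Big)^{1/2}\Big).
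$$
By Lemma \ref{LMS}, this is at most $12\eta\,S_W^{**}(t)$. We take $\xi=12\eta$.
\end{proof}

\begin{cor}\label{Cexp}
If all edges have at most $d$ vertices, then for every r.i. space $X$
$$
\frac1{4d}\|S_W\|_X\le\E_\theta\|f_\theta\|_X\le40\,\|S_W\|_X .
$$
\end{cor}

\begin{proof}
Only the first inequality needs proof. Fix $J$. Averaging over the signs $\theta_A$ with $|A\cap J|\ne1$, and then using Lemma \ref{LJ}, convexity and \eqref{Kh}, we get
$$
\E_\theta\|f_\theta\|_X\ge\E_\theta\Big\|\sum_{v\in J}r_v\sum_{A\cap J=\{v\}}\theta_Aw_Ar_{A\setminus\{v\}}\Big\|_X\ge\frac1{\sqrt2}\Big\|\sum_v\sigma_{v,J}r_v\Big\|_X .
$$
Now average over $J$, apply \eqref{sigmaJ}, and note that $\sqrt2\,e<4$.
\end{proof}

The factor $d$ is necessary, as a single edge shows in $L_\infty$.

\section{RUC-property of the multiple Rademacher system}\label{multiple}

\begin{theorem}\label{Tmult}
Let $d\ge2$ and let $H$ be $d$-partite. Then, for every r.i. space $X$,
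\begin{equation}\label{multlow}
\|S_W\|_X\le d\,2^{(d-1)/2}\|f\|_X .
\end{equation}
The multiple Rademacher system of order $d$ is a RUC system in every r.i. space, and its constants satisfy \eqref{const1}.
\end{theorem}

The lower bounds for the constants, here and in the next section, come from the following construction.

\begin{lemma}\label{Lex}
Let $g=\sum_{|B|=d-1}c_Bx_B$ be a nonzero polynomial on $\{-1,1\}^m$, where $x_B=\prod_{v\in B}x_v$. Introduce new variables $y_z=\pm1$, $z\in\{-1,1\}^m$, and put
$$
f(x,y)=\sum_zy_z\,g(z_1x_1,\dots,z_mx_m).
$$
Then $f$ is homogeneous of degree $d$, and
$$
\E_\theta\|f_\theta\|_\infty\ge\frac{\|g\|_2}{\sqrt2\,\|g\|_1}\,\|f\|_\infty .
$$
\end{lemma}

\begin{proof}
For every $x$ we have $\max_y|f(x,y)|=\sum_z|g(z)|=2^m\|g\|_1$. For $f_\theta$, take $x=(1,\dots,1)$ and maximize over $y$. By \eqref{Kh},
$$
\E_\theta\|f_\theta\|_\infty\ge\sum_z\E_\theta\Big|\sum_B\theta_{z,B}\,c_Bz_B\Big|\ge2^m\|g\|_2/\sqrt2 .\qedhere
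$$
\end{proof}

\begin{proof}[The proof of Theorem \ref{Tmult}]
Suppose the functions $h_u$ do not depend on any of the $r_u$ appearing in the sum $\sum r_uh_u$. Then \eqref{Kh} and Minkowski's inequality give
$$
\Big\|\sum r_uh_u\Big\|_1\ge\frac1{\sqrt2}\Big\|\Big(\sum h_u^2\Big)^{1/2}\Big\|_1\ge\frac1{\sqrt2}\Big(\sum\|h_u\|_1^2\Big)^{1/2}.
$$
By induction, $\|g\|_1\ge2^{-m/2}\|g\|_2$ for every sum $g$ over an $m$-partite hypergraph.

Fix $k\in[d]$ and write $f=\sum_{v\in V_k}r_vg_v$. Each $g_v$ is a sum over a $(d-1)$-partite hypergraph, and $\|g_v\|_2=\sigma_v$. Lemma \ref{LJ} yields
$$
\Big\|\sum_{v\in V_k}\sigma_vr_v\Big\|_X\le2^{(d-1)/2}\|f\|_X .
$$
Summing over $k$ gives \eqref{multlow}. Together with Theorem \ref{Tupper}, this proves the upper bound in \eqref{const1}.

For the lower bound, apply Lemma \ref{Lex} to $g=\prod_{k=1}^{d-1}(x_{2k-1}+x_{2k})$. Here $\|g\|_1=1$, $\|g\|_2=2^{(d-1)/2}$, and the hypergraph of the resulting $f$ is $d$-partite.
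\end{proof}

\section{RUC-property of the Rademacher chaos}\label{chaos}

\begin{theorem}\label{Tchaos}
Let $d\ge2$ and let $H$ be $d$-homogeneous. Then, for every r.i. space $X$,
\begin{equation}\label{chaoslow}
\|S_W\|_X\le ed^2\kappa_{d-1}\|f\|_X .
\end{equation}
The Rademacher chaos of order $d$ is a RUC system in every r.i. space, and its constants satisfy \eqref{const2}. If we only assume that $|A|\le d$ for all $A\in E$, then \eqref{chaoslow} holds with $e^{d-1}$ in place of $\kappa_{d-1}$.
\end{theorem}

The following lemma takes the place of decoupling.

\begin{lemma}\label{Llin}
Let $d\in\mathbb N$, $h=\sum_{|A|\le d}c_Ar_A$ and $g_v=\sum_{A\ni v}\pi_Ac_Ar_{A\setminus\{v\}}$, with $\pi_A$ as in \eqref{pi}. Then, for every r.i. space $X$,
$$
\Big\|\sum_v\|g_v\|_1\,r_v\Big\|_X\le d\,\|h\|_X .
$$
\end{lemma}

\begin{proof}
Fix $J\subset[n]$ and put $h_s=\sum_As^{|A\cap J|}c_Ar_A$ for $-1\le s\le1$. We obtain $h_s$ from $h$ by multiplying the $r_v$, $v\in J$, by independent signs with mean $s$ and averaging. Hence $\|h_s\|_X\le\|h\|_X$.

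Bernstein's inequality states that $|P'(0)|\le d\max_{[-1,1]}|P|$ for polynomials of degree at most $d$. Apply it to $s\mapsto\phi(h_s)$, where $\phi\in X^*$ and $\|\phi\|\le1$. This gives
$$
\Big\|\sum_{v\in J}r_vg_{v,J}\Big\|_X\le d\,\|h\|_X,\qquad g_{v,J}:=\sum_{A\cap J=\{v\}}c_Ar_{A\setminus\{v\}} .
$$
By Lemma \ref{LJ}, $\big\|\sum_v\|g_{v,J}\|_1r_v\big\|_X\le d\|h\|_X$, where $g_{v,J}=0$ for $v\notin J$. Now average over the random set $J$. Since $\E_Jg_{v,J}=g_v$, we have $\E_J\|g_{v,J}\|_1\ge\|g_v\|_1$, and the claim follows by convexity and monotonicity.
\end{proof}

\begin{proof}[The proof of Theorem \ref{Tchaos}]
Apply Lemma \ref{Llin} to $h=f$. By \eqref{pi}, $\|g_v\|_2\ge\sigma_v/(ed)$. If $H$ is $d$-homogeneous, then $g_v$ is homogeneous of degree $d-1$, so $\|g_v\|_1\ge\|g_v\|_2/\kappa_{d-1}$. In general $g_v$ has degree at most $d-1$, so $\|g_v\|_1\ge e^{1-d}\|g_v\|_2$. This proves both versions of \eqref{chaoslow}.

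Theorem \ref{Tupper} now gives the upper bound in \eqref{const2}. The lower bound follows from Lemma \ref{Lex} on taking the supremum over $g$.
\end{proof}

The sum $S_W$ does not depend on the signs of the weights, so \eqref{main} is proved as well. It can be strengthened to a comparison of rearrangements. We set $x^*(t)=0$ for $t\ge1$.

\begin{cor}\label{Cdist}
For each $d\ge2$ there is a constant $C=C(d)$ with the following property. If $H$ is $d$-homogeneous and $\xi$ is as in Theorem \ref{Tupper} with $u_A=r_A$, then for all $\theta$ and all $t\in(0,1)$
$$
C^{-1}S_W^*(Ct)\le f_\theta^*(t)\le C\,\xi(\theta)\,S_W^*(t/C).
$$
\end{cor}

\begin{proof}
Apply \eqref{chaoslow} to $f_\theta$ and to the norm $x^{**}(t)$. With Theorem \ref{Tupper}, we get
$$
(ed^2\kappa_{d-1})^{-1}S_W^{**}\le f_\theta^{**}\le\xi S_W^{**}.
$$
Since $x^*\le x^{**}$, it suffices to show that $x^{**}(t)\le C_mx^*(t/C_m)$ for every homogeneous polynomial $x$ of degree $m\ge1$.

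We use Bonami's inequality $\|x\|_p\le\big(\frac{p-1}{q-1}\big)^{m/2}\|x\|_q$, $1<q\le p$ (see \cite[Chapter~9]{OD}). Put $p=2+\log(1/t)$ and $q=2+\log(1/t)/(m\log3)$. Then
$$
x^{**}(t)\le t^{-1/p}\|x\|_p\le e\,(m\log3)^{m/2}\|x\|_q .
$$
Moreover, $\|x\|_{2q}\le3^{m/2}\|x\|_q$. By the Paley--Zygmund inequality for $|x|^q$, the set where $|x|\ge\|x\|_q/2$ has measure at least $\frac9{16}3^{-mq}=\frac9{16}9^{-m}t$. Thus $\|x\|_q\le2x^*(9^{-m}t/2)$.
\end{proof}

Dilations are bounded in quasi-Banach r.i. spaces. So Corollary \ref{Cdist} gives $\E_\theta\|f_\theta\|_X\le C(d,X)\|f\|_X$ in these spaces too.

\begin{remark}\label{Rbase}
Products of polynomials in disjoint variables show that $\kappa_{m+m'}\ge\kappa_m\kappa_{m'}$. Hence, by \eqref{const2},
$$
\lim_{d\to\infty}D_d(L_\infty)^{1/d}=\sup_m\kappa_m^{1/m}\in[\sqrt2,\sqrt e\,].
$$
The limit equals $\sqrt2$ if and only if $\kappa_m=2^{m/2}$ for all $m$. For $m=2$ this equality is Pe{\l}czy\'nski's conjecture (see \cite{IT,IX}).

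The Gaussian analogue of the bound $\kappa_m\le2^{m/2}$ is true. Let $g$ be a polynomial of degree at most $m$ in independent standard Gaussian variables, and let $g_m$ be its component in the $m$th Wiener chaos. Repeat the proof of Lemma \ref{Ltop} with $Y(s)=\gamma\cos s+\gamma'\sin s$, where $\gamma,\gamma'$ are independent standard Gaussian vectors. Then $Y(s)$ and $Y(s+\pi/2)$ are independent standard Gaussian vectors, and $\E|\lambda|^2=2^{-m}\|g_m\|_2^2$. Therefore $\|g_m\|_2\le2^{m/2}\|g\|_1$.
\end{remark}

\section{Estimates for discrepancy of weighted hypergraphs}\label{discrepancy}

Put $b_A=\prod_{v\in A}(1+r_v)/2$ and
$$
F_\theta:=\sum_{A\in E}\theta_Aw_Ab_A,\qquad\disc_X(H(W)):=\min_\theta\|F_\theta\|_X .
$$
The value $F_\theta(t)$ is the signed weight of the edges inside $V'=\{v:r_v(t)=1\}$. Thus $X=L_\infty$ gives the usual discrepancy, while other spaces measure the imbalance of a uniformly random set of vertices.

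\medskip
(a) {\bf Arbitrary hypergraphs.}

\begin{theorem}\label{Tany}
For every weighted hypergraph and every r.i. space $X$,
$$
\disc_X(H(W))\le\E_\theta\|F_\theta\|_X\le40\,\|S_W\|_X .
$$
If all edges have at most $d$ vertices, then also $\E_\theta\|F_\theta\|_\infty\ge\frac1{8d}\sum_v\sigma_v$.
\end{theorem}

\begin{proof}
The first claim is Theorem \ref{Tupper} with $u_A=b_A$. For the second, fix $J$, consider only the sets $V'\supset V\setminus J$, and average over the $\theta_A$ with $|A\cap J|\ne1$. With $\ell_v=\sum_{A\cap J=\{v\}}\theta_Aw_A$, we obtain
$$
\E_\theta\|F_\theta\|_\infty\ge\E_\theta\max_{I\subset J}\Big|\sum_{v\in I}\ell_v\Big|\ge\frac12\sum_{v\in J}\E_\theta|\ell_v|\ge\frac1{2\sqrt2}\sum_v\sigma_{v,J}.
$$
It remains to average over $J$ and use \eqref{sigmaJ}.
\end{proof}

(b) {\bf Partite hypergraphs.}

\begin{theorem}\label{Tpart}
Let $d\ge2$. For every weighted $d$-partite hypergraph and every r.i. space $X$,
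$$
\disc_X(H(W))\ge d^{-1}8^{-d/2}\|S_W\|_X .
$$
There is an unweighted $d$-partite hypergraph with $\disc(H)\le8\cdot8^{-d/2}\sum_v\sigma_v$.
\end{theorem}

\begin{proof}
Let $\rho_k$ change the signs of all $r_v$, $v\in V_k$. The contraction $\prod_k\frac12(I-\rho_k)$ maps $F_\theta$ to $2^{-d}f_\theta$. So the first claim follows from \eqref{multlow}.

For the example, let $V_k=\{k\}\times[d]$ for $k<d$. Let $V_d$ consist of all sequences $v=((i_k,j_k))_{k<d}$ with $1\le i_k<j_k\le d$. An edge consists of some $v\in V_d$ and, for each $k<d$, one of the two vertices $(k,i_k)$, $(k,j_k)$. Give it the sign $(-1)^l$, where $l$ is the number of times the second vertex is chosen. If $x$ is the indicator of $V'$, the imbalance of $V'$ is
$$
\Big|\sum_{v\in V_d}x_v\prod_{k<d}(x_{k,i_k}-x_{k,j_k})\Big|\le\prod_{k<d}\sum_{i<j}|x_{k,i}-x_{k,j}|\le\Big(\frac{d^2}4\Big)^{d-1}.
$$
On the other hand,
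$$
\sum_{v\in V_d}\sigma_v=\binom d2^{d-1}2^{(d-1)/2}\ge\frac{8^{(d-1)/2}}e\Big(\frac{d^2}4\Big)^{d-1},
$$
and $e\sqrt8<8$.
\end{proof}

(c) {\bf Hypergraphs with edges of bounded size.}

\begin{theorem}\label{Thom}
For every weighted $d$-homogeneous hypergraph and every r.i. space $X$,
$$
\disc_X(H(W))\ge\frac{4^{-d}}{2d^2}\,\|S_W\|_X .
$$
If we only assume that $|A|\le d$ for all $A\in E$, then $\disc(H(W))\ge\frac{18^{-d}}{2d^2}\sum_v\sigma_v$.
\end{theorem}

\begin{proof}
Let $H$ be $d$-homogeneous. Then $F_\theta$ has degree at most $d$, and its terms of degree $d$ are $2^{-d}\theta_Aw_Ar_A$. Apply Lemma \ref{Llin} to $h=F_\theta$. The part of $g_v$ of degree $d-1$ has $L_2$-norm at least $2^{-d}\sigma_v/(ed)$. By Lemma \ref{Ltop}, $\|g_v\|_1\ge2\cdot4^{-d}\sigma_v/(ed)$, which proves the first claim.

In the general case write $F_\theta=\sum_{k=1}^dF^{(k)}$ according to the size of the edges. View $F_\theta$ as a multi-affine polynomial in $x_v=(1+r_v)/2$. It is bounded by $\|F_\theta\|_\infty$ on $[0,1]^n$, and $F_\theta(sx)=\sum_ks^kF^{(k)}(x)$. V.~Markov's inequality for the $k$th derivative of this polynomial in $s\in[0,1]$ gives
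$$
\|F^{(k)}\|_\infty\le\frac{2^kT_d^{(k)}(1)}{k!}\|F_\theta\|_\infty,
$$
where $T_d$ is the Chebyshev polynomial. Applying the first claim to each $F^{(k)}$, we get
$$
\sum_v\sigma_v\le2d^2\sum_{k=1}^d4^k\|F^{(k)}\|_\infty\le2d^2\,T_d(9)\|F_\theta\|_\infty\le2d^2\,18^d\|F_\theta\|_\infty .\qedhere
$$
\end{proof}

(d) {\bf Complete homogeneous hypergraphs.}
We need the following theorem of Ivanisvili \cite{Iv}: there are absolute constants $K$ and $\beta$ such that every $h=\sum_{|A|\le d}c_Ar_A$ satisfies
\begin{equation}\label{BH}
\Big(\sum_A|c_A|^{2d/(d+1)}\Big)^{(d+1)/(2d)}\le Kd^\beta\|h\|_\infty .
\end{equation}
According to \cite[Theorem~2.1]{STV}, one may take $\beta=3$.

\begin{theorem}\label{TES}
If $d\ge2$ and $n\ge300\,d^3$, then
$$
K^{-1}d^{-\beta-1/2}\,2^{-d}\sqrt{n\binom nd}\le\disc(H_{n,d})\le12\,d^{1/4}\,2^{-d}\sqrt{n\binom nd}.
$$
\end{theorem}

\begin{proof}
For any $\theta$, the function $F_\theta$ has $\binom nd$ coefficients of modulus $2^{-d}$. Since $\binom nd^{1/d}\ge n/d$, the lower bound follows from \eqref{BH}.

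For the upper bound put $s=2d$ and $M=(en/4d)^{d/2}$. We first show that
\begin{equation}\label{divisible}
\disc(H_{n,d})\le5\sqrt n\,M\qquad\text{if } n=ms,\ m\in\mathbb N.
\end{equation}
Split $V$ into groups $G_1,\dots,G_m$ of size $s$. The \emph{type} of an edge $A$ is $k=(|A\cap G_i|)_{i=1}^m$. For each type $k$ and each $i$ with $k_i\ge1$, choose independently a function $\chi_{k,i}$ from the $k_i$-subsets of $G_i$ to $\{-1,1\}$. If $k_i\ge2$, it is uniform among all such functions. If $k_i=1$, it is uniform among those with sum zero. Color an edge $A$ of type $k$ by
$$
\theta_A=\prod_{i:\,k_i\ge1}\chi_{k,i}(A\cap G_i).
$$

Fix $V'\subset V$. The signed number of edges inside $V'$ is $\sum_kZ_k$, where
$$
Z_k=\prod_{i:\,k_i\ge1}Z_{k,i},\qquad Z_{k,i}=\sum_{B\subset V'\cap G_i,\ |B|=k_i}\chi_{k,i}(B).
$$
The $Z_k$ are independent and symmetric, and $|Z_k|\le s^d$. Let $u=|V'\cap G_i|$. If $k_i=1$, then
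$$
\E Z_{k,i}^2=\frac{u(s-u)}{s-1}\le\frac{s^2}{4(s-1)}.
$$
If $k_i=j\ge2$, then $\E Z_{k,i}^2\le s^j/j!$. Take $\tau=4d/n$, so that $s\tau\le1$. Bounding the coefficient of degree $d$ of the generating function by its value at $\tau$, we obtain
\begin{align*}
\sum_k\E Z_k^2&\le\tau^{-d}\Big(1+\frac{s^2\tau}{4(s-1)}+\sum_{j\ge2}\frac{(s\tau)^j}{j!}\Big)^m\\
&\le\tau^{-d}\exp\Big(\frac{ds}{s-1}+\frac{32d^3}n\Big)\le e^2M^2 .
\end{align*}
Next, $6d^3\le48^{d-1}$ and $n\ge288\,d^3$ imply $(6d^3)^d\le n^{d-1}$. Since $16/e<6$, this gives $s^d\le M/\sqrt n$. By Bernstein's inequality for bounded independent variables,
$$
\PP\Big(\Big|\sum_kZ_k\Big|>5\sqrt n\,M\Big)\le2\exp\Big(-\frac{25\,n}{2(e^2+5/3)}\Big)<2^{-n}.
$$
A union bound over the $2^n$ sets $V'$ proves \eqref{divisible}.

For general $n$, add fewer than $s$ vertices to reach a multiple of $s$. This does not decrease the discrepancy, and it multiplies $\sqrt n\,M$ by at most $e^{d(d+1)/n}<1.01$. Finally, $\binom nd\ge n^d/(2\,d!)$ and $d!\le e\sqrt d\,(d/e)^d$ give $M^2\le2e\sqrt d\,4^{-d}\binom nd$. As $5.05\sqrt{2e}<12$, the proof is complete.
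\end{proof}

For $H_{n,d}$ we have $\sum_v\sigma_v=\sqrt{dn\binom nd}$. So, by Theorem \ref{Tany}, the mean discrepancy of a uniformly random coloring equals $d^{O(1)}\sqrt{n\binom nd}$. In the range of Theorem \ref{TES} it therefore exceeds $\disc(H_{n,d})$ by the factor $d^{O(1)}2^d$.

\end{document}
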